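\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Log}{\mathcal{L}og_{\alpha,\beta}}
\newcommand{\Loghat}{\widehat{\mathcal{L}og}_{\alpha,\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pairs of $p$-adic $L$-functions as initial values]
{On pairs of $p$-adic $L$-functions as initial values of a recursion}
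\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11R23}
\keywords{$p$-adic $L$-function, modular form, Mazur--Tate element,
logarithm matrix}

\begin{abstract}
We give a short proof of Sprung's theorem that the $p$-adic $L$-functions of
a weight two eigenform at a good prime factor as a pair of Iwasawa functions
times an explicit logarithm matrix. At a supersingular prime, the Mazur--Tate
elements have unique lifts to the Iwasawa algebra that turn their three-term
congruences into equalities, and the pair consists, up to sign, of the first
two lifts. The proof uses one contraction and one telescoping sum. It also
gives the completed version of the theorem, apart from one case at $p=2$, in
which we show that version to be false.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_nq^n$ be a normalized cuspidal eigenform of weight two and
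character $\epsilon$, and let $p$ be a prime not dividing its level. Fix an
embedding $\overline{\Q}\hookrightarrow\C_p$, and let $\alpha,\beta$ be the
roots of $X^2-a_pX+\epsilon(p)p$, with $\ord_p\alpha\le\ord_p\beta$. Mazur and
Swinnerton-Dyer \cite{MSD}, Amice and V\'elu \cite{AV}, and Vi\v{s}ik
\cite{Vis} attached a $p$-adic $L$-function $L_\lambda$ to each root $\lambda$
with $\ord_p\lambda<1$. If $p$ is \emph{ordinary} ($\ord_pa_p=0$), only
$\alpha$ qualifies, and $L_\alpha$ is an \emph{Iwasawa function}: it lies in
$\Lambda=\OO[[T]]$, where $\OO$ is the ring of integers of the field generated
over $\Q_p$ by the $a_n$ and the values of $\epsilon$. If $p$ is
\emph{supersingular} ($\ord_pa_p>0$), both roots qualify, but $L_\alpha$ and
$L_\beta$ have unbounded coefficients. Pollack \cite{Pol} extracted two
Iwasawa functions from them when $a_p=0$. Sprung removed this hypothesis,
first for elliptic curves \cite{Sp12} and then in general \cite{Sp}. Our aim
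is a short proof of the general result.

Put $\omega_n=(1+T)^{p^n}-1$ and $\Phi_n=\omega_n/\omega_{n-1}$. Let $d=1$ for
odd $p$ and $d=2$ for $p=2$, and write $N=n+d$ throughout. Sprung's
\emph{logarithm matrix} is
\begin{equation}\label{eq:log}
\Log=\begin{pmatrix}\log_\alpha^\sharp&\log_\beta^\sharp\\
\log_\alpha^\flat&\log_\beta^\flat\end{pmatrix}
:=\lim_{n\to\infty}\CC_1\cdots\CC_n\,C^{-N-1}
\begin{pmatrix}-1&-1\\ \beta&\alpha\end{pmatrix},
\end{equation}
where
\[
\CC_n=\begin{pmatrix}a_p&1\\-\epsilon(p)\Phi_n&0\end{pmatrix}
\quad\text{and}\quad
C=\begin{pmatrix}a_p&1\\-\epsilon(p)p&0\end{pmatrix}.
\]

\begin{theorem}[Sprung]\label{thm:intro}
If $p$ is supersingular, then $\Log$ converges on the open unit disc, and
\[
(L_\alpha,L_\beta)=(L^\sharp,L^\flat)\,\Log
\]
for a unique pair $(L^\sharp,L^\flat)\in\Lambda^2$. If $p$ is ordinary, then
$\log_\alpha^\sharp,\log_\alpha^\flat\in\Lambda$, and
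$L_\alpha=L^\sharp\log_\alpha^\sharp+L^\flat\log_\alpha^\flat$ for a
non-unique pair $(L^\sharp,L^\flat)\in\Lambda^2$.
\end{theorem}

The full statement \cite[Theorem 2.14]{Sp} allows a tame character, describes
the ambiguity in the ordinary case, and has a second version for a
\emph{completed} matrix $\Loghat$. Theorem \ref{thm:main} below contains all
of this except the completed version when $p=2$ is supersingular and
$a_2\neq0$. That case has to be left out because it is false: the newform of
level $11$ is a counterexample (Example \ref{ex:11}). Theorem \ref{thm:intro}
holds without exception.

Here is the idea in the supersingular case. The Mazur--Tate elements
$\theta_n$ of $f$ satisfy
\[
\theta_{n+1}\equiv a_p\theta_n-\epsilon(p)\Phi_n\theta_{n-1}\pmod{\omega_n},
\]
and $L_\lambda$ is a linear function of the classes $\theta_n\bmod\omega_n$.
We look for other representatives $x_n=\theta_n-\omega_nz_n$ for which all
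these congruences are \emph{equalities}. The condition on $(z_n)$ is a fixed
point equation for a map that is a contraction, because $a_p$ and the $\Phi_n$
lie in the maximal ideal of $\Lambda$. The resulting sequence $(x_n)$ solves a
second order linear recursion, so it is a $\Lambda$-linear combination of two
fundamental solutions. The coefficients are $L^\sharp$ and $L^\flat$, and the
rows of $\Log$ are the ``$p$-adic $L$-functions'' of the fundamental
solutions.

We compare this with the earlier proofs. Sprung \cite[\S\S4--5]{Sp} proves
convergence by expanding the product \eqref{eq:log} and estimating its terms
with valuation matrices. He then factors the Mazur--Tate elements at each
finite level, where the factorization is not unique, and controls the
ambiguity through an inverse limit of kernels. Lei \cite[\S1]{Lei} treats the
supersingular case by dividing by $\det\Log$ and comparing rates of growth.
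This is brief, but it gives a pair in $\Lambda\otimes\Q$ rather than in
$\Lambda$. The closest work, and the simplest integral proof we know, is that
of Burungale, B\"uy\"ukboduk and Lei \cite[\S\S3.2--3.3]{BBL}, written for
non-ordinary $p\ge5$ in an anticyclotomic setting. They factor at each level
by an induction with adjugate matrices, check that consecutive levels agree
modulo a kernel, and identify the inverse limit of the quotients with
$\Lambda^2$ by means of \cite[Proposition 2.5 and Lemma 2.12]{BL}, which use
the logarithm matrix and its determinant. Gajek-Leonard and Lei \cite{GL}
follow the same plan for odd $p$ and weight at most $p+1$.

Our Lifting Lemma \ref{lem:lift} has essentially the content of
\cite[Theorem 3.4]{BBL}. What we believe to be new is its formulation and
proof, which replace those three steps by a single fixed point equation for
all levels at once. No kernels, inverse limits or growth classes occur. The
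analytic idea is not new: Lemma \ref{lem:tel} is a scalar form of the
congruence argument in \cite[\S1]{Lei} and \cite[Proposition 2.5]{BL}, with a
binomial estimate in place of the appeal to Perrin-Riou's lemma
\cite[\S1.2.1]{PR}. The ordinary case needs no lifting at all, because
$\log_\alpha^\sharp$ is then a unit. The only outside inputs to the proof of
Theorem \ref{thm:main} are the classical facts on modular symbols recalled in
Section \ref{sec:L}.

\subsection{Organization of the paper}
Section \ref{sec:L} recalls the definition of $L_\lambda$ and states the main
theorem. Section \ref{sec:log} relates $\Log$ to a recursion and proves that
it converges. Section \ref{sec:pair} constructs $L^\sharp$ and $L^\flat$.
Section \ref{sec:two} is needed only for the completed matrix at a
supersingular prime $p=2$.

\subsection{Outlook}
The higher weight congruences in \cite{GL} have the same shape as ours, so
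the contraction should shorten that construction as well. We leave open how
best to complete the logarithm matrix when $p=2$ is supersingular and
$a_2\ne0$.

\section{The $p$-adic $L$-functions of a weight two eigenform}\label{sec:L}

From now on we write $a$ for $a_p$ and $\epsilon$ for the unit $\epsilon(p)$.
The letter $\lambda$ denotes one of $\alpha,\beta$ and $\lambda'$ the other,
so that $\lambda+\lambda'=a$ and $\lambda\lambda'=\epsilon p$. We call
$\lambda$ \emph{allowable} if $\ord_p\lambda<1$. The letter $\zeta$ denotes a
root of unity of $p$-power order, and $\m$ is the maximal ideal of $\Lambda$.
For $n\ge1$ we have
\begin{equation}\label{eq:phi}
\Phi_n=\sum_{j=0}^{p-1}(1+T)^{jp^{n-1}}\equiv p\pmod{\omega_{n-1}},
\qquad\text{and hence}\qquad\Phi_n\in\m.
\end{equation}
Limits are taken in the ring of power series over $\C_p$ that converge on the
open unit disc. This ring is complete for the family of norms
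$\|\sum c_kT^k\|_r=\max_k|c_k|_p\,r^k$, where $0<r<1$.

\subsection{Modular symbols}
For $s\in\Q$ put $\varphi(s)=2\pi i\int_{i\infty}^sf(z)\,dz$. By Manin and
Shimura \cite{Man,Shi}, there are periods $\Omega^\pm\in\C^\times$ such that
all the numbers $[s]^\pm=(\varphi(s)\pm\varphi(-s))/(2\Omega^\pm)$ are
algebraic integers in the Hecke field of $f$. We view them in $\OO$. Fix a
tame character $\psi:(\Z/p^d\Z)^\times\to\Z_p^\times$ (written $\omega^i$ in
\cite{Sp}), take the sign $\pm$ to be that of $\psi(-1)$, and drop it from the
notation. The symbol $[s]$ depends only on $s\bmod\Z$, and integrating
$T_pf=af$ gives
\begin{equation}\label{eq:hecke}
\sum_{j=0}^{p-1}\Big[\frac{s+j}{p}\Big]=a[s]-\epsilon[ps].
\end{equation}
Consequently, for either root $\lambda$, the rule
\[
\mu_\lambda(b+p^k\Z_p)=\lambda^{-k-1}
\big(\lambda[b/p^k]-\epsilon[b/p^{k-1}]\big)\qquad(k\ge1)
\]
defines a distribution on $\Z_p^\times$. See \cite[Chapter I]{MTT} for these
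standard facts.

\subsection{Mazur--Tate elements and queue sequences}
Each $b\in(\Z/p^N\Z)^\times$ is uniquely the class of
$\delta(1+2p)^{\ell(b)}$, with $\delta\in\Z_p$ a root of unity and
$0\le\ell(b)<p^n$. For $n\ge0$, summing over these $b$, put
\[
\theta_n=\sum_b\Big[\frac{b}{p^N}\Big]\psi(b)(1+T)^{\ell(b)},\qquad
\eta_n=\sum_b\Big[\frac{b}{p^{N-1}}\Big]\psi(b)(1+T)^{\ell(b)}.
\]
The $\theta_n\in\Lambda$ are the \emph{Mazur--Tate elements}. For allowable
$\lambda$, the $p$-adic $L$-function $L_\lambda=L_p(f,\lambda,\psi,T)$ is by
definition the limit of the Riemann sums
\[
R_n^\lambda=\sum_b\mu_\lambda(b+p^N\Z_p)\,\psi(b)(1+T)^{\ell(b)}
=\lambda^{-N-1}(\lambda\theta_n-\epsilon\eta_n).
\]
(Corollary \ref{cor:queue} will reprove that the limit exists.) We have
\begin{equation}\label{eq:theta}
\theta_{n+1}\equiv a\theta_n-\epsilon\eta_n\pmod{\omega_n}\quad(n\ge0),
\qquad\eta_n=\Phi_n\theta_{n-1}\quad(n\ge1).
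\end{equation}
Indeed, modulo $\omega_n$ the factor $\psi(b)(1+T)^{\ell(b)}$ in
$\theta_{n+1}$ depends only on $b\bmod p^N$, so the first relation is
\eqref{eq:hecke} for $s=b/p^N$. The second holds because $[b/p^{N-1}]$ depends
only on $\delta$ and on $\ell(b)\bmod p^{n-1}$.

\begin{definition}
Let $x=(x_n)_{n\ge0}$ be a sequence in $\Lambda$. Following Sprung, we call it
a \emph{queue sequence} if
\[
x_{n+1}\equiv ax_n-\epsilon\Phi_nx_{n-1}\pmod{\omega_n}
\qquad\text{for all }n\ge1.
\]
For an arbitrary sequence $x$, we define its \emph{stabilization} by
\[
S_n^\lambda(x)=\lambda^{-N-1}(x_{n+1}-\lambda'x_n)\qquad(n\ge0).
\]
\end{definition}

By \eqref{eq:theta}, $\theta$ is a queue sequence, and
\begin{equation}\label{eq:RS}
R_n^\lambda-S_n^\lambda(\theta)\in\lambda^{-N-1}\omega_n\Lambda\qquad(n\ge0).
\end{equation}

For either root, put $V_\lambda=\int\psi\,d\mu_\lambda$. This is the constant
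term of every $R_n^\lambda$, and so equals $L_\lambda(0)$ if $\lambda$ is
allowable. Explicitly,
\begin{equation}\label{eq:V}
V_\lambda=\begin{cases}
(1-\lambda^{-1})(1-\epsilon\lambda^{-1})\,L(f,1)/\Omega&\text{if }\psi=1,\\
\lambda^{-d}\,\tau(\psi)\,L(f,\psi^{-1},1)/\Omega&\text{if }\psi\ne1,
\end{cases}
\end{equation}
where $\tau(\psi)$ is the Gauss sum.\footnote{These are the formulas at
$\zeta=1$ in \cite[Theorem 2.6]{Sp}. There the Euler factor is printed in the
form it takes for $\epsilon=1$, and $\tau(\psi)$ appears, up to sign, as
$p^d/\tau(\psi^{-1})$.} For $\psi=1$, use $[0]=L(f,1)/\Omega$ and
\eqref{eq:hecke} at $s=0$, which gives
$\mu_\lambda(\Z_p^\times)=\lambda^{-2}(\lambda(a-1-\epsilon)-\epsilon(p-1))[0]$.
For $\psi\ne1$, use $\eta_0=0$ and Birch's formula
$\theta_0=\tau(\psi)L(f,\psi^{-1},1)/\Omega$.

\subsection{The main theorem}
The completed matrix $\Loghat$ is defined by \eqref{eq:log} with each $\Phi_n$
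replaced by
\[
\widehat\Phi_n=(1+T)^{-p^{n-1}(p-1)/2}\,\Phi_n,
\]
except that $\widehat\Phi_1=\Phi_1$ when $p=2$. We regard both matrices as
functions of $T$, and write $\log_\lambda$ for the column with entries
$\log_\lambda^\sharp$ and $\log_\lambda^\flat$.

\begin{theorem}\label{thm:main}
Let $p$ be a good prime and $\psi$ a tame character.
\begin{enumerate}
\item[(a)] Suppose $p$ is supersingular. Then $\Log$ converges on the open
unit disc, and exactly one $\vec L=(L^\sharp,L^\flat)\in\Lambda^2$ satisfies
\[
(L_\alpha,L_\beta)=\vec L\,\Log.
\]
\item[(b)] Suppose $p$ is ordinary. Then the entries of $\log_\alpha$ converge
to elements of $\Lambda$,\footnote{In \cite{Sp}, Iwasawa functions are
described as converging on the closed unit disc.} those of $\log_\beta$
converge at each point $T=\zeta-1$, and some $\vec L\in\Lambda^2$ satisfies
\[
\vec L\cdot\log_\alpha=L_\alpha\qquad\text{and}\qquad
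\vec L(0)\cdot\log_\beta(0)=V_\beta.
\]
The vectors with these two properties are exactly the
$\vec L+gT(-\log_\alpha^\flat,\log_\alpha^\sharp)$ with $g\in\Lambda$. They
therefore all have the same value at $T=0$.
\item[(c)] Parts \textup{(a)} and \textup{(b)} also hold for $\Loghat$, unless
$p=2$ is supersingular and $a_2\ne0$.
\end{enumerate}
\end{theorem}

\section{The logarithm matrix $\Log$ and its recursion}\label{sec:log}

To treat $\Log$ and $\Loghat$ together, we omit the hats in this section and
the next, and write the lower left entry of $\CC_n$ as $-\epsilon u_n\Phi_n$.
Thus either $u_n=1$ for all $n$, or $u_n=\widehat\Phi_n/\Phi_n$ for all $n$.
In both cases $u_n$ is a power of $1+T$, and $u_n\equiv1\pmod{\omega_{n-2}}$
for $n\ge2$. Except for the completed matrix at $p=2$, we even have
$u_n\equiv1\pmod{\omega_{n-1}}$, so that
\begin{equation}\label{eq:U}\tag{U}
u_n\Phi_n\equiv\Phi_n\pmod{\omega_n}\qquad(n\ge1).
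\end{equation}
We use \eqref{eq:U} only where we say so.

\subsection{The recursion}
By a \emph{solution} we mean a sequence $x$ in $\Lambda$ with
\begin{equation}\label{eq:rec}
x_{n+1}=ax_n-\epsilon u_n\Phi_nx_{n-1}\qquad(n\ge1),
\end{equation}
that is, with $(x_{n+1},x_n)=(x_n,x_{n-1})\CC_n$. The solution
\emph{attached to} $\vec v\in\Lambda^2$ is the one with $(x_1,x_0)=-\vec v$.
The column $\binom{-1}{\lambda'}$ is an eigenvector of $C$ with eigenvalue
$\lambda$, so this solution satisfies
\begin{equation}\label{eq:partial}
\vec v\;\CC_1\cdots\CC_n\,C^{-N-1}\binom{-1}{\lambda'}
=-(x_{n+1},x_n)\,\lambda^{-N-1}\binom{-1}{\lambda'}=S_n^\lambda(x).
\end{equation}

\subsection{Convergence}
For any sequence $x$, put $D_n=x_{n+1}-ax_n+\epsilon p\,x_{n-1}$. Since
$\lambda+\lambda'=a$ and $\lambda\lambda'=\epsilon p$,
\begin{equation}\label{eq:tel}
S_n^\lambda(x)-S_{n-1}^\lambda(x)=\lambda^{-N-1}D_n\qquad(n\ge1).
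\end{equation}

\begin{lemma}[Telescoping Lemma]\label{lem:tel}
Let $x$ be a queue sequence or a solution. At each point $T=\zeta-1$, the
sequence $S_n^\lambda(x)$ is eventually constant. If $\lambda$ is allowable,
then $S^\lambda(x)=\lim_nS_n^\lambda(x)$ exists on the open unit disc and
depends only on the classes $x_n\bmod\omega_n$. If $p$ is ordinary, then
$S^\alpha(x)\in\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, a queue sequence has $D_n\in\omega_{n-1}\Lambda$, and a
solution has $D_n=\epsilon(p-u_n\Phi_n)x_{n-1}\in\omega_{n-2}\Lambda$ for
$n\ge2$. The first claim now follows from \eqref{eq:tel}.

Since $\binom{p^n}{j}=\frac{p^n}{j}\binom{p^n-1}{j-1}$ and $|1/j|_p\le j$, the
coefficient of $T^k$ in any $g\in\omega_n\Lambda$ has absolute value at most
$kp^{-n}$. Thus $\|g\|_r\le p^{-n}\max_kkr^k$. An allowable root has
$|\lambda^{-1}|_p<p$, so
\begin{equation}\label{eq:null}
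\lambda^{-N-1}g_n\longrightarrow0\qquad\text{whenever }
g_n\in\omega_{n-2}\Lambda\text{ for all }n\ge2.
\end{equation}
Hence the differences \eqref{eq:tel} tend to zero, and the limit exists by the
ultrametric inequality. By \eqref{eq:null} again, it does not change if each
$x_n$ is altered by an element of $\omega_n\Lambda$. If $p$ is ordinary, then
$\alpha\in\OO^\times$ and $\beta\in\OO$ by Hensel's lemma, so all the
$S_n^\alpha(x)$ lie in $\Lambda$, and so does their limit.
\end{proof}

\begin{corollary}\label{cor:log}
The convergence assertions of Theorem \ref{thm:main} hold for both matrices
and every good $p$. If $\lambda$ is allowable and $x$ is the solution attached
to $\vec v$, then
\begin{equation}\label{eq:key}
\vec v\cdot\log_\lambda=S^\lambda(x).
\end{equation}
For either root we have
\begin{equation}\label{eq:zero}
\log_\lambda(0)=\lambda^{-d-1}\binom{-1}{\lambda'}.
\end{equation}
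\end{corollary}

\begin{proof}
Apply the lemma to \eqref{eq:partial}; the choices $\vec v=(1,0)$ and $(0,1)$
give the individual entries. At $T=0$, every $\CC_n$ equals $C$.
\end{proof}

\begin{corollary}\label{cor:queue}
Let $\lambda$ be allowable. Then $L_\lambda=S^\lambda(\theta)$. If $x$ is a
queue sequence and $\zeta$ has order $p^m>1$, then
\begin{equation}\label{eq:value}
S^\lambda(x)(\zeta-1)=\lambda^{-m-d}\,x_m(\zeta-1).
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:RS} and \eqref{eq:null}. At
$T=\zeta-1$ we have $D_n=0$ for $n>m$ and $x_{m+1}=ax_m$, so that
$S^\lambda(x)=S_m^\lambda(x)=\lambda^{-m-d-1}(a-\lambda')x_m$ there.
\end{proof}

\section{The two Iwasawa functions $L^\sharp$ and $L^\flat$}\label{sec:pair}

\subsection{The supersingular case}
In this subsection, $p$ is supersingular and \eqref{eq:U} holds. In
particular, every solution is a queue sequence. The next lemma is the
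converse.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
For every queue sequence $y$, there is exactly one solution $x$ with
$x_n\equiv y_n\pmod{\omega_n}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, we have
$y_{n+1}-ay_n+\epsilon u_n\Phi_ny_{n-1}=\omega_ne_n$ with $e_n\in\Lambda$.
Substitute $x_n=y_n-\omega_nz_n$ in \eqref{eq:rec} and divide by $\omega_n$.
As $\Phi_n\omega_{n-1}=\omega_n$ and $\omega_{n+1}=\Phi_{n+1}\omega_n$, we
find that $x$ is a solution if and only if
\[
z_{n-1}=(\epsilon u_n)^{-1}\big(e_n+az_n-\Phi_{n+1}z_{n+1}\big)
\qquad\text{for all }n\ge1.
\]
This has the form $z=F(z)$ for a map $F$ from $\prod_{n\ge0}\Lambda$ to
itself. Since $a$ and $\Phi_{n+1}$ lie in $\m$, two sequences that agree
termwise modulo $\m^k$ have images that agree termwise modulo $\m^{k+1}$. So
$F$ is a contraction for the uniform $\m$-adic metric. This metric is
complete, and hence $F$ has exactly one fixed point.
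\end{proof}

\begin{corollary}\label{cor:vanish}
Let $x$ be a solution. If, for one of the roots $\lambda$, the function
$S^\lambda(x)$ vanishes at $\zeta-1$ for every $\zeta\ne1$, then $x=0$.
\end{corollary}

\begin{proof}
Let $\zeta$ have order $p^m>1$. At $T=\zeta-1$ we have $x_m=0$ by
\eqref{eq:value}, and $\Phi_m=0$, so \eqref{eq:rec} gives $x_n=0$ there for
all $n\ge m$. Thus $Tx_n$ vanishes at all $p^n$ roots of $\omega_n$, and
Weierstrass division shows that $Tx_n\in\omega_n\Lambda$. The solutions $Tx$
and $0$ therefore both lift the zero queue sequence, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Let $x$ be the solution lifting $\theta$, and put
\[
\vec L=(L^\sharp,L^\flat):=-(x_1,x_0)\in\Lambda^2.
\]
For both roots, \eqref{eq:key}, Lemma \ref{lem:tel} and Corollary
\ref{cor:queue} give in turn
\[
\vec L\cdot\log_\lambda=S^\lambda(x)=S^\lambda(\theta)=L_\lambda.
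\]
If $\vec v\in\Lambda^2$ and $\vec v\cdot\log_\lambda=0$, then $\vec v=0$ by
\eqref{eq:key} and Corollary \ref{cor:vanish}. This proves uniqueness.
\end{proof}

\begin{remark}
The proof shows that either one of the two equations
$\vec L\cdot\log_\lambda=L_\lambda$ already determines $\vec L$. It does not
use that $\alpha\ne\beta$.
\end{remark}

\subsection{The ordinary case}
Here \eqref{eq:U} is not needed.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
By Section \ref{sec:log}, the functions $L_\alpha$, $\log_\alpha^\sharp$ and
$\log_\alpha^\flat$ lie in $\Lambda$. Put
$\vec c=-(\theta_1(0),\theta_0(0))\in\OO^2$. By \eqref{eq:zero} and the case
$n=0$ of \eqref{eq:RS},
\[
\vec c\cdot\log_\lambda(0)=S_0^\lambda(\theta)(0)=V_\lambda
\qquad\text{for both roots }\lambda.
\]
As $L_\alpha(0)=V_\alpha$, we can write $L_\alpha-\vec c\cdot\log_\alpha=Th$
with $h\in\Lambda$. The roots have different valuations, so the two columns
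\eqref{eq:zero} are linearly independent. Any $\vec L$ with the two required
properties therefore has $\vec L(0)=\vec c$. Writing
$\vec L=\vec c+T(w^\sharp,w^\flat)$ with $w^\sharp,w^\flat\in\Lambda$, we see
that the two properties are equivalent to the single equation
\[
w^\sharp\log_\alpha^\sharp+w^\flat\log_\alpha^\flat=h.
\]
Now $\log_\alpha^\sharp$ is a unit of $\Lambda$, since its constant term is
$-\alpha^{-d-1}$. So the equation holds exactly for the vectors
$(h/\log_\alpha^\sharp,\,0)+g\,(-\log_\alpha^\flat,\log_\alpha^\sharp)$ with
$g\in\Lambda$.
\end{proof}

These two proofs also give Theorem \ref{thm:main}(c) whenever $p$ is odd or
ordinary.

\section{The completed matrix in the case $p=2$}\label{sec:two}

Let $p=2$ be supersingular. We restore the hats and put
$u_n=\widehat\Phi_n/\Phi_n$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}\textup{(c)}]
It remains to treat $a=0$, where the two matrices differ by units, as observed
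in \cite[\S4.5]{Sp}. Indeed, $\widehat\CC_j=\diag(1,u_j)\,\CC_j$ and each
$\CC_j$ is antidiagonal, so
\[
\widehat\CC_1\cdots\widehat\CC_n
=\diag\Big(\prod_{j\le n,\ j\text{ even}}u_j,\
\prod_{j\le n,\ j\text{ odd}}u_j\Big)\,\CC_1\cdots\CC_n.
\]
Since $u_j(0)=1$ and $u_j\equiv1\pmod{\omega_{j-2}}$ for $j\ge2$, both
products converge to units of $\Lambda$. Thus $\Loghat=U\Log$ with
$U\in\mathrm{GL}_2(\Lambda)$, and by part (a) the unique vector for $\Loghat$
is $\vec L\,U^{-1}$.
\end{proof}

For $a\neq0$, a sign gets in the way. We have
$\widehat\Phi_n=(1+T)^{2^{n-2}}+(1+T)^{-2^{n-2}}$ for $n\ge2$. So if $\zeta$
has order $2^m>1$, then
\begin{equation}\label{eq:sign}
\widehat\Phi_m(\zeta-1)=0,\qquad\widehat\Phi_{m+1}(\zeta-1)=-2,\qquad
\widehat\Phi_n(\zeta-1)=2\quad(n\ge m+2),
\end{equation}
whereas \cite[Observation 4.6]{Sp} takes the middle value to be $2$.

\begin{proposition}\label{prop:false}
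Let $p=2$ be supersingular, and suppose that $\alpha^2\ne\beta^2$ and
$L_\alpha\ne0$. Then no $\vec v\in\Lambda^2$ satisfies
$(L_\alpha,L_\beta)=\vec v\,\Loghat$.
\end{proposition}

\begin{proof}
Suppose $\vec v$ does, and let $x$ be the attached solution of the completed
recursion, so that $S^\lambda(x)=L_\lambda=S^\lambda(\theta)$ for both roots.
Evaluate everything at $T=\zeta-1$, where $\zeta$ has order $2^m>1$. By
\eqref{eq:sign}, we have $x_{m+1}=ax_m$, $D_{m+1}=4\epsilon x_m$, and $D_n=0$
for $n\ge m+2$. So \eqref{eq:tel} gives
\[
S^\lambda(x)=S_m^\lambda(x)+\lambda^{-m-4}D_{m+1}
=\lambda^{-m-2}(1+4\epsilon\lambda^{-2})\,x_m.
\]
Comparing with \eqref{eq:value} for $\theta$, we get
\[
(1+4\epsilon\alpha^{-2})\,x_m=\theta_m=(1+4\epsilon\beta^{-2})\,x_m.
\]
As $\alpha^2\ne\beta^2$, this forces $x_m=0$ at $\zeta-1$. Hence $L_\alpha$
vanishes at $\zeta-1$ for every $\zeta\ne1$. Corollary \ref{cor:vanish},
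applied to the solution of the uncompleted recursion that lifts $\theta$, now
gives $L_\alpha=0$, a contradiction.
\end{proof}

\begin{example}\label{ex:11}
Let $f=q-2q^2-q^3+\cdots$ be the newform of level $11$, and take $p=2$ and
$\psi=1$. The roots are $-1\pm\sqrt{-1}$, and their squares $\mp2\sqrt{-1}$
are distinct. Since $L(f,1)\ne0$, formula \eqref{eq:V} gives
$L_\alpha(0)\ne0$. So the completed factorization does not exist for this $f$.
\end{example}

\begin{remark}
The proposition applies to every newform excluded from Theorem
\ref{thm:main}(c), and to both tame characters. The Hecke polynomial of a
weight two eigenform at a good prime has simple roots
\cite[Theorem 2.1]{CE}, so $a_2\ne0$ implies $\alpha^2\ne\beta^2$. Moreover,
$L(f,\chi,1)\ne0$ for all but finitely many Dirichlet characters $\chi$ of
$p$-power conductor \cite{Roh}, so $L_\alpha\ne0$ by \eqref{eq:value} and
Birch's formula.
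\end{remark}

\end{document}
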